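\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Compressible Navier--Stokes with one boundary control]{Exact controllability of the nonlinear 1d compressible Navier--Stokes system by one boundary control}
\author{Claude}
\date{Autonomous unpublished manuscript}

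\begin{document}

\begin{abstract}
We consider the nonlinear barotropic Navier--Stokes system on an interval, with Dirichlet inflow and outflow conditions, and show that one scalar boundary control is enough to control it exactly. With the outflow velocity as the only control, every state close to a uniform flow in $H^1\times H^1$ can be driven to that flow in any time larger than the crossing time. This holds for all Mach and Reynolds numbers. With the inflow density as the only control, the same is true whenever the linearized system passes the Hautus test, which excludes a discrete set of Reynolds numbers for each Mach number. The crossing time is sharp. In large time both results hold for arbitrarily large data, and the outflow velocity then reaches every steady state. We also prove null-controllability in $L^2\times L^2$ of the linearized Dirichlet--Dirichlet system with a control on the velocity, a problem left open by Bhandari, Chowdhury, Dutta and Kumbhakar.
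\end{abstract}

\keywords{Compressible Navier--Stokes system, exact boundary controllability, flatness, Gevrey classes, Carleman estimate.}
\subjclass[2020]{76N06, 93B05, 93C20.}
\maketitle

\section{Introduction and main results}

\subsection{The system under study}
A barotropic gas with viscosity $\nu>0$ and pressure $a\rho^\gamma$, where $a>0$ and $\gamma\ge1$, flows through an interval of length $L_0$. Fix a uniform flow with density $Q_0>0$ and velocity $V_0>0$. Take $Q_0$, $V_0$ and $\nu/(Q_0V_0)$ as units of density, velocity and length. The equations become
\begin{equation}\label{NS}
\begin{dcases}
\rho_t+(\rho u)_x=0&\text{in }(0,T)\times(0,L),\\
\rho(u_t+uu_x)+p(\rho)_x=u_{xx}&\text{in }(0,T)\times(0,L),\\
\rho(t,0)=h(t),\quad u(t,0)=1,\quad u(t,L)=q(t)&\text{for }t\in(0,T),\\
\rho(0,x)=\rho_0(x),\quad u(0,x)=u_0(x)&\text{for }x\in(0,L),
\end{dcases}
\end{equation}
where
\[
p(\rho)=\frac\kappa\gamma\rho^\gamma,\qquad \kappa=\frac{a\gamma Q_0^{\gamma-1}}{V_0^2},\qquad L=\frac{Q_0V_0L_0}{\nu}.
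\]
Thus $\kappa^{-1/2}$ is the Mach number and $L$ is the Reynolds number. The uniform flow is $(1,1)$, and it crosses the interval in time $L$. We study two problems.

\smallskip\noindent\textbf{Control on density.} The control is $h$, and $q\equiv1$.

\smallskip\noindent\textbf{Control on velocity.} The control is $q$, and $h\equiv1$.

\smallskip
The linearization of \eqref{NS} at $(1,1)$ is $\cL(r,w)=0$, where
\[
\cL(r,w)=\big(r_t+r_x+w_x,\ \ w_t+w_x+\kappa r_x-w_{xx}\big).
\]
Up to a rescaling of $r$, this is the system of \cite{BCDK}, with $b^2=\kappa$. That paper treats the linearized density problem for $\kappa=L=1$ and leaves the linearized velocity problem open. The controllability of the nonlinear system by one boundary control is stated as an open problem in \cite{Ku}.

\subsection{Functional spaces}
Spaces written without a domain are taken over $(0,L)$. For a time interval $I$, let $\cR(I)$ and $\cW(I)$ be the spaces defined by the norms
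\begin{align*}
\|r\|_{\cR(I)}&=\|r\|_{L^\infty(I;H^1)}+\|r_t\|_{L^2(I;L^2)}+\|r(\cdot,0)\|_{H^1(I)}+\|r(\cdot,L)\|_{H^1(I)},\\
\|w\|_{\cW(I)}&=\|w\|_{L^\infty(I;H^1)}+\|w_t\|_{L^2(I;L^2)}+\|w_{xx}\|_{L^2(I;L^2)}.
\end{align*}
Both embed compactly in $C(\bar I\times[0,L])$. Let $\cW_0(I)$ consist of the $w\in\cW(I)$ that vanish at $x=0$ and $x=L$, and put
\[
\cE(I)=\cR(I)\times\cW_0(I),\qquad \cF(I)=L^2(I;H^1)\times L^2(I;L^2).
\]

\begin{definition}
Let $h\in H^1(0,T)$ and $q\in C([0,T])$ be positive. A strong solution of \eqref{NS} is a solution with $\rho\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, $\min\rho>0$ and $u\in\cW(0,T)$.
\end{definition}

Strong solutions are unique (Lemma \ref{lem:local}). Equip $H=L^2\times L^2$ with the norm $\|(r,w)\|^2=\kappa\|r\|_{L^2}^2+\|w\|_{L^2}^2$, and define
\[
A(r,w)=(-r_x-w_x,\ w_{xx}-w_x-\kappa r_x),\qquad D(A)=\{r\in H^1:r(0)=0\}\times(H^2\cap H^1_0).
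\]

\begin{definition}
The pair $(\kappa,L)$ is critical if $A$ has a complex eigenvector $(r,w)$ with $r(L)=0$.
\end{definition}

This is the failure of the Hautus test for the density problem: at a critical pair, one mode of the linearized system is not affected by $h$.

\subsection{Notations}
The letter $C$ stands for constants that may change from one occurrence to the next. For a scalar function of $x$, $\|f\|$ is its $L^2$ norm and $\av f$ is its mean over $(0,L)$. We write $y^+=\max\{y,0\}$ and $y^-=\max\{-y,0\}$.

\subsection{Main results}
In the first two theorems, $\delta=\|(\rho_0-1,u_0-1)\|_{H^1\times H^1}$.

\begin{theorem}[Control on density]\label{thm:dens}
Let $(\kappa,L)$ be non-critical and $T>L$. There are $\delta_0,C>0$ with the following property. If $u_0(0)=u_0(L)=1$ and $\delta\le\delta_0$, there is a control $h$ with $\|h-1\|_{H^1(0,T)}\le C\delta$ such that \eqref{NS}, with $q\equiv1$, has a strong solution with $(\rho,u)(T)=(1,1)$.
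\end{theorem}

\begin{theorem}[Control on velocity]\label{thm:vel}
Let $\kappa,L>0$ be arbitrary and $T>L$. There are $\delta_0,C>0$ with the following property. If $\rho_0(0)=u_0(0)=1$ and $\delta\le\delta_0$, there is a control $q$ with $\|q-1\|_{C([0,T])}\le C\delta$ such that \eqref{NS}, with $h\equiv1$, has a strong solution with $(\rho,u)(T)=(1,1)$.
\end{theorem}

Few pairs are excluded from Theorem \ref{thm:dens}, and the time $L$ cannot be lowered in either theorem.

\begin{proposition}\label{prop:crit}
For each $\kappa>0$, every bounded interval contains only finitely many $L$ such that $(\kappa,L)$ is critical. All of them satisfy $L^2(\kappa^2+8\kappa+5)\ge12\pi^2$. In particular $(1,1)$ is not critical.
\end{proposition}

\begin{proposition}[Minimal time]\label{prop:time}
Let $T<L$. There are densities $\rho_0$ with $\rho_0-1$ arbitrarily small in $H^1_0$ such that no strong solution starting from $(\rho_0,1)$ satisfies $(\rho,u)(T)=(1,1)$, provided that
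\begin{itemize}
\item[(i)] $h\equiv1$, with no restriction on the size of $q$; or
\item[(ii)] $u\le1+(L-T)/(2T)$, with no other restriction on $h$ and $q$.
\end{itemize}
\end{proposition}

In large time no smallness is needed. The steady states of \eqref{NS} with $h\equiv1$ are the pairs $(1/u_\theta,u_\theta)$, $\theta\in\R$, where
\begin{equation}\label{steady}
u_\theta'=\theta+u_\theta-1+p(1/u_\theta)-p(1),\qquad u_\theta(0)=1 .
\end{equation}
The right-hand side tends to $+\infty$ as $u_\theta\to0$ and grows linearly at infinity. So $u_\theta$ exists and is positive on $[0,\infty)$. The value $\theta=0$ gives the uniform flow.

\begin{theorem}[Large data]\label{thm:global}
Let $(\rho_0,u_0)\in H^1\times H^1$ with $\min\rho_0>0$ and $u_0(0)=1$.
\begin{itemize}
\item[(i)] Assume that $u_0(L)=1$ and that $(\kappa,L)$ is non-critical. Then there are $T>0$ and $h>0$ such that \eqref{NS}, with $q\equiv1$, has a strong solution with $(\rho,u)(T)=(1,1)$.
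\item[(ii)] Assume that $\rho_0(0)=1$ and $u_0(L)>0$. Then for every $\theta\in\R$ there are $T>0$ and $q>0$ such that \eqref{NS}, with $h\equiv1$, has a strong solution with $(\rho,u)(T)=(1/u_\theta,u_\theta)$.
\end{itemize}
\end{theorem}

The last result answers the question that closes \cite{BCDK}.

\begin{theorem}[The linearized Dirichlet--Dirichlet system]\label{thm:lin}
Let $\kappa,L>0$ and $T>L$. For every $U_0\in L^2\times L^2$ there is $q\in L^2(0,T)$ such that the solution, in the sense of transposition, of
\begin{equation}\label{lin}
\cL(r,w)=0,\qquad r(t,0)=w(t,0)=0,\quad w(t,L)=q(t),\qquad (r,w)(0)=U_0
\end{equation}
vanishes at time $T$.
\end{theorem}

\subsection{Literature on the controllability of compressible viscous flows}
Ervedoza, Glass, Guerrero and Puel \cite{EGGP} proved local exact controllability of the nonlinear 1d system to a uniform flow, for $H^3$ data. Ervedoza and Savel \cite{ES} extended this to $H^1$ data and to non-constant trajectories. Higher dimensions, heat conduction and magnetic fields are treated in \cite{EGG,Mo,Ta}. In all these works, all the boundary data are used as controls. Amosova \cite{Am} used an interior force, assuming that the initial density is that of the target.

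The results that we know with one boundary control are linear. Around a state at rest, null-controllability fails \cite{CRR}, and around a uniform flow it fails in small time \cite{Ma}. With periodic conditions it holds in large time, for an interior control \cite{CMRR,BKL,KL} or, under a condition on the coefficients, for one boundary control \cite{Ku}.

The closest work is that of Bhandari, Chowdhury, Dutta and Kumbhakar \cite{BCDK}. For $\kappa=L=1$ and $T>1$, they obtain null-controllability by the inflow density in $H^s_{per}\times L^2$, $s>1/2$. For the velocity, they replace the inflow condition by $r(t,0)=r(t,1)$ and control a subspace of finite codimension. As we recall it, a revised version of \cite{BCDK} also covers $L^2$ data and other values of $\kappa$, under a condition involving $\kappa^2+8\kappa+5$. The linear density problem is only an intermediate step here.

\subsection{Our approach}
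For the density we prove an observability inequality for the state at time $\tau$, with cost $e^{C/\tau}$ as $\tau\to0$. We combine a Carleman estimate with the effective velocity of Kanel' and Bresch--Desjardins \cite{Ka,BD}, which was brought into this subject in \cite{EGGP}. A compactness--uniqueness argument follows, as in \cite{BLR,DO}; see also \cite{Ol}. A variant of the source term method of \cite{LTT} then handles decaying sources. The term $u\rho_x$ loses a derivative and cannot be such a source. We deal with it by correcting the linear solution, in a way that preserves both boundary values of the velocity.

For the velocity we use flatness, as developed for parabolic equations in \cite{GL,MRR,LR}: a solution is determined by the stress at the inflow. Two difficulties are specific to \eqref{NS}. The density is never smoothed, so the solution is not regular in $t$ at fixed $x$. In Lagrangian coordinates the inflow boundary moves, so $\partial_t$ is not tangent to it. We resolve both with one vector field $\Gamma$, which is tangent to the inflow boundary and to the paths of the particles present at $t=0$. The parameter trick of \cite{An} shows that the free solution is analytic along $\Gamma$. We then solve the equations from the inflow boundary in a Gevrey class adapted to $\Gamma$.

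The estimates for large data adapt the classical arguments of \cite{Ka,KS}. For steady states and their local stability, see \cite{MZ}.

\subsection{Paper organization}
Section \ref{sec:wp} collects the well-posedness results, which are proved in Appendix \ref{app:wp}. Sections \ref{sec:obs} and \ref{sec:dens} treat the density. Sections \ref{sec:glue} and \ref{sec:vel} treat the velocity and are independent of the previous two. Section \ref{sec:global} proves Theorem \ref{thm:global} and Proposition \ref{prop:time}. Appendix \ref{app:crit} proves Proposition \ref{prop:crit}.

\section{Well-posedness of the system}\label{sec:wp}

\begin{lemma}\label{lem:transport}
Let $I=(t_0,t_1)\subset(0,T)$ and $c\in\R$. Let $a\in\cW(I)$ satisfy $a\ge a_0>0$ at $x=0$ and $x=L$. For $S\in L^2(I;H^1)$, $r_0\in H^1$ and $h\in H^1(I)$ with $h(t_0)=r_0(0)$, the problem
\[
r_t+ar_x+cr=S,\qquad r(t_0)=r_0,\qquad r(\cdot,0)=h
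\]
has a unique solution in $\cR(I)$, and
\begin{equation}\label{tr1}
\|r\|_{\cR(I)}\le C\big(\|r_0\|_{H^1}+\|h\|_{H^1(I)}+\|S\|_{L^2(I;H^1)}\big).
\end{equation}
Any solution in $\cR(I)$ with $S\in L^2(I;L^2)$ satisfies
\begin{equation}\label{tr0}
\|r\|_{L^\infty(I;L^2)}+\|r(\cdot,L)\|_{L^2(I)}\le C\big(\|r_0\|+\|h\|_{L^2(I)}+\|S\|_{L^2(I;L^2)}\big).
\end{equation}
Here $C$ depends only on $T,L,c,a_0$ and a bound for $\|a\|_{\cW(I)}$. The same holds for the backward problem, with data on $\{t=t_1\}\cup\{x=L\}$.
\end{lemma}

\begin{lemma}\label{lem:linear}
Let $U_0=(r_0,w_0)\in H^1\times H^1_0$, $F\in\cF(0,T)$, and $h\in H^1(0,T)$ with $h(0)=r_0(0)$. There is a unique $U=(r,w)\in\cE(0,T)$ with $\cL U=F$, $U(0)=U_0$ and $r(\cdot,0)=h$. It is a bounded linear function of $(U_0,F,h)$. The same holds on the half-line, with the conditions at $x=L$ omitted.
\end{lemma}

\begin{lemma}\label{lem:local}
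For given data, \eqref{NS} has at most one strong solution. Suppose that $h,q$ are Lipschitz and bounded below by a positive constant, and that $(\rho_0,u_0)\in H^1\times H^1$ matches the boundary data, with $\min\rho_0>0$. Then a strong solution exists for a time that depends only on $h,q$ and on bounds for $\|\log\rho_0\|_{H^1}$ and $\|u_0\|_{H^1}$.
\end{lemma}

\noindent\textbf{The operator $A$.} For real $U=(r,w)\in D(A)$ we have $(AU,U)_H=-\frac\kappa2r(L)^2-\|w_x\|^2$. The equation $AU=(f,g)$ reduces to
\[
r=-w-\int_0^xf,\qquad w''+(\kappa-1)w'=g-\kappa f,\qquad w(0)=w(L)=0,
\]
which is uniquely solvable. Hence $A$ generates a contraction semigroup, $A^{-1}$ is compact, and $\|AU\|\simeq\|r\|_{H^1}+\|w\|_{H^2}$. The reflection $x\mapsto L-x$ transforms $A$ into $A^*$.

Let $U=(r,w)$ be a solution of $\cL U=F$ with the regularity of a strong solution, with $r(\cdot,0)=h$, $w(\cdot,0)=0$ and $w(\cdot,L)=q$. Let $\Phi(t)=(\phi,\psi)(t)=e^{(T-t)A^*}\Phi_T$ with $\Phi_T\in D(A^*)$. Integration by parts gives
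\begin{equation}\label{dual}
(U(T),\Phi_T)_H=(U(0),\Phi(0))_H+\int_0^T\big[(F,\Phi)_H+\kappa h\,\phi(t,0)-q\,\psi_x(t,L)\big]dt .
\end{equation}
For $U(0)\in H$ and $q\in L^2(0,T)$, this identity defines the transposition solution of \eqref{lin}.

\smallskip\noindent\textbf{Lagrangian coordinates.} For a strong solution put $y=\int_0^x\rho\,dx'-\int_0^th\,dt'$. Then $y_x=\rho$ and $y_t=-\rho u$. So $y$ is a $C^1$ coordinate that labels the particles, and $y(t,0)$ and $y(t,L)$ are strictly decreasing. Put $v=1/\rho$, $P(v)=p(1/v)-p(1)$, and let $\sigma=u_y/v-P(v)$ be the stress. In the variables $(t,y)$ the system reads
\begin{equation}\label{Lag}
v_t=u_y=G(v,\sigma),\qquad u_t=\sigma_y,\qquad\text{where }G(v,\sigma)=v\big(\sigma+P(v)\big).
\end{equation}
The function $G$ is holomorphic in $\mathcal O=\{\Re v>0\}\times\C$.

Integrate $(\log v)_t=\sigma+P(v)$ along a particle path and differentiate in $y$. This shows that $m=u-1-(\log v)_y=u-1+\rho_x/\rho^2$ satisfies, for almost every $y$,
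\begin{equation}\label{BD}
m_t=-\rho p'(\rho)\,(m-u+1).
\end{equation}
It also shows that a particle entering at time $t$ starts with the value
\begin{equation}\label{BDin}
m=-h'(t)/h(t)^2-u_x(t,0)/h(t).
\end{equation}

\section{An observability inequality}\label{sec:obs}

A \emph{trajectory} is a map $U:(0,\infty)\to H$ with $U(t+s)=e^{sA}U(t)$ for $t>0$ and $s\ge0$. Its norm is non-increasing. Its \emph{output} $\zeta$ is the value of its first component at $x=L$. The output is defined by density, since the energy identity gives
\begin{equation}\label{adm}
\kappa\|\zeta\|^2_{L^2(s,\infty)}\le\|U(s)\|^2\qquad(s>0).
\end{equation}

\begin{proposition}\label{prop:obs}
Let $(\kappa,L)$ be non-critical and $T_*>L$. There is $C$ such that, for all $U_0\in H$ and $\tau>0$, the output of $e^{tA}U_0$ satisfies
\[
\|e^{\tau A}U_0\|\le Ce^{C/\tau}\inf_{c\in\R}\|\zeta-c\|_{L^2(0,T_*)} .
\]
\end{proposition}

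We use the Carleman estimate with boundary observation of Fursikov and Imanuvilov \cite{FI,Im}. Let $\xi(t)=1/(t(1-t))$. There are a smooth function $\varphi>0$ on $[0,L]$ and constants $C,s_0$ such that, for $s\ge s_0$, $f\in\cW_0(0,1)$ and $W_j=\xi^je^{-2s\xi\varphi}$,
\begin{equation}\label{Carl}
\int_0^1\!\!\int_0^LW_0\Big(\frac{f_{xx}^2}{s\xi}+s\xi f_x^2+(s\xi)^3f^2\Big)
\le C\int_0^1\!\!\int_0^LW_0(f_t-f_{xx})^2+Cs\int_0^1W_1f_x^2\big|_{x=0}\,dt .
\end{equation}

\begin{lemma}\label{lem:relaxed}
Let $\kappa,L>0$ and $T_0>L$. There are $\tau_0\in(0,T_0)$ and $C$ such that every trajectory satisfies
\begin{equation}\label{relaxed}
\|U(\tau)\|\le Ce^{C/\tau}\big(\|\zeta\|_{L^2(0,T_0)}+\|A^{-1}U(\tau_0)\|\big)\qquad(\tau>0).
\end{equation}
\end{lemma}

\begin{proof}
By translation in time, density and \eqref{adm}, we may assume that $U(t)=e^{tA}U_0$ with $U_0\in D(A)$. Put $(r,w)=A^{-1}U$ and $m=w+r_x$. Then $\|U\|\simeq\|m\|+\|w\|_{H^2}$. Since $r_t(t,0)=0$ and $r_t(t,L)=\zeta$, we have
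\begin{equation}\label{mw}
\begin{gathered}
m_t+m_x=\kappa(w-m),\qquad w_t+w_x-w_{xx}=\kappa(w-m),\\
m(t,0)=-w_x(t,0),\qquad m(t,L)=-\zeta(t)-w_x(t,L).
\end{gathered}
\end{equation}

\emph{Step 1: going back in time.} For $t\le1/4$ we have $-\xi'\ge\xi^2/2$ and $|\xi'|\le\xi^2$. Hence, for $j=0,1$ and $s\ge1$,
\[
(\partial_t+\partial_x)\log W_j\ge s\xi\big(\xi\min\varphi-2\max|\varphi'|-1\big).
\]
Fix $\eta\le\min\{1/8,L/2,T_0-L\}$ so small that the right-hand side is at least $2s$ for $t\le2\eta$. For large $s$, \eqref{mw} then gives
\begin{equation}\label{mono}
(\partial_t+\partial_x)(W_jm^2)\ge sW_jm^2-W_jw^2\qquad(0<t<2\eta).
\end{equation}
In this step, time integrals are over $(0,2\eta)$. Put
\[
\mathcal Q=\iint W_0\Big(\frac{w_{xx}^2}{s\xi}+s\xi w_x^2+(s\xi)^3w^2\Big),\qquad
\mathcal D=\|U(\eta)\|^2+\|\zeta\|_{L^2(0,T_0)}^2 .
\]
Estimating $\partial_x(W_0w_x^2)$ gives $\int W_0w_x^2|_{x=L}\le C\mathcal Q$. Integrate \eqref{mono} over the rectangle for $j=0$, and over the triangle $\{0<x<t<2\eta\}$ for $j=1$. With \eqref{mw} we obtain
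\begin{equation}\label{mest}
s\iint W_0m^2\le C(\mathcal Q+\mathcal D),\qquad \int W_1m^2\big|_{x=0}\le C(s^{-3}\mathcal Q+\mathcal D).
\end{equation}
Apply \eqref{Carl} to $\chi(t)w$, where $\chi=1$ on $[0,\eta]$ and $\chi=0$ for $t\ge2\eta$. All interior terms on $(\eta,2\eta)$ are bounded by $C_s\mathcal D$. Therefore
\[
\mathcal Q\le C\iint W_0(w^2+w_x^2+m^2)+Cs\int W_1m^2\big|_{x=0}+C_s\mathcal D\le Cs^{-1}\mathcal Q+C_s\mathcal D .
\]
Fix $s$ large. Then $\mathcal Q\le C\mathcal D$, and \eqref{mest} yields $\int_0^{2\eta}e^{-C/t}\|U(t)\|^2dt\le C\mathcal D$. Since $\|U\|$ is non-increasing,
\begin{equation}\label{back}
\|U(\tau)\|\le Ce^{C/\tau}\big(\|U(\eta)\|+\|\zeta\|_{L^2(0,T_0)}\big)\qquad(\tau>0).
\end{equation}

\emph{Step 2: transport to the outflow.} Let $\tau_0=\eta/2$. Monotonicity of $\|U\|$ and parabolic regularity for $w$, with a cut-off in time, give
\[
\|U(\eta)\|^2\le C\int_{3\eta/4}^\eta\big(\|m\|^2+\|w\|_{H^2}^2\big)dt\le C\int_{\tau_0}^\eta\big(\|m\|^2+\|w\|^2\big)dt .
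\]
For $t\le\eta$, every characteristic issued at time $t$ reaches $x=L$ before time $T_0$. Integrating the equation for $m$ along these lines, we get
\[
\|U(\eta)\|\le C\|\zeta\|_{L^2(0,T_0)}+C\sup_{t\ge\tau_0}\|w(t)\|_{C^1}.
\]
For $t\ge\tau_0$ and any $\eps>0$, interpolation gives $\|w(t)\|_{C^1}\le\eps\|U(\tau_0)\|+C_\eps\|A^{-1}U(\tau_0)\|$. Bound $\|U(\tau_0)\|$ by \eqref{back} and take $\eps$ small. This gives
\[
\|U(\eta)\|\le C\|\zeta\|_{L^2(0,T_0)}+C\|A^{-1}U(\tau_0)\|,
\]
and \eqref{relaxed} follows from \eqref{back}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obs}]
Fix $T_0\in(L,T_*)$. By \eqref{relaxed}, it suffices to prove
\[
|c|+\|A^{-1}U(\tau_0)\|\le C\|\zeta-c\|_{L^2(0,T_*)} .
\]
Suppose that the left side equals $1$ along a sequence $(U^n,c_n)$, while $\|\zeta^n-c_n\|_{L^2(0,T_*)}\to0$. By \eqref{relaxed}, $U^n(\tau_0)$ is bounded. So $c_n$ and $A^{-1}U^n(\tau_0)$ converge along a subsequence. By \eqref{relaxed} applied to differences, $U^n(\tau)$ converges for each $\tau>0$. The limit is a trajectory whose output is the constant $c=\lim c_n$ on $(0,T_*)$. It is not zero, because $|c|+\|A^{-1}U(\tau_0)\|=1$.

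For $S\in[T_0,T_*]$, let $\mathcal N_S$ be the space of trajectories whose output is constant on $(0,S)$. We have just shown that $\mathcal N_S\ne\{0\}$. By \eqref{relaxed}, the map $U\mapsto(c,U(\tau_0))$ is injective on $\mathcal N_S$, and the compact operator $(c,V)\mapsto(c,A^{-1}V)$ is bounded below on its range. Hence $\mathcal N_S$ is finite dimensional.

These spaces decrease with $S$, so $\mathcal N_{S_1}=\mathcal N_{S_2}=:\mathcal N$ for some $S_1<S_2$. A forward translation by at most $S_2-S_1$ maps $\mathcal N_{S_2}$ into $\mathcal N_{S_1}$. So $\mathcal N$ is invariant under all forward translations. For small $t_1>0$, the space $\{U(t_1):U\in\mathcal N\}$ is non-zero, finite dimensional and invariant under $e^{sA}$. Its complexification therefore contains an eigenvector $(r,w)$ of $A$, with an eigenvalue $\lambda\ne0$. The corresponding output $e^{\lambda(t-t_1)}r(L)$ is constant on $(t_1,T_0)$. Hence $r(L)=0$, and $(\kappa,L)$ is critical, a contradiction.
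\end{proof}

\section{Local controllability: control on density}\label{sec:dens}

In this section $(\kappa,L)$ is non-critical and $T>L$. We use the weight
\[
\omega(t)=\exp\big(-T^3/(T-t)^3\big).
\]

\subsection{The linear system with source terms}
\begin{proposition}\label{prop:source}
Let $U_0=(r_0,w_0)\in H^1\times H^1_0$ and $F\in\cF(0,T)$ satisfy
\begin{equation}\label{Fw}
\|U_0\|_{H^1\times H^1}\le\delta,\qquad\|F\|_{\cF(t,T)}\le\delta\,\omega(t)^2\quad(0\le t<T).
\end{equation}
There is $U=\mathsf R(U_0,F)\in\cE(0,T)$ with $\cL U=F$, $U(0)=U_0$ and
\[
\|U\|_{\cE(t,T)}\le C\delta\,\omega(t)\quad(0\le t<T).
\]
If $F^n\rightharpoonup F$ in $\cF(0,T)$ and each $F^n$ satisfies \eqref{Fw}, then $\mathsf R(U_0,F^n)\to\mathsf R(U_0,F)$ in the sense of distributions.
\end{proposition}

\begin{proof}
Fix $T_*\in(L,T)$. For $k\ge1$ put $t_k=T(1-1/k)$ and $T_k=\max\{t_{k+3},T_*\}$. Note that $\omega(t_k)=e^{-k^3}$. Let $V_k$ be the solution of $\cL V_k=F\mathbf 1_{(t_k,t_{k+1})}$ given by Lemma \ref{lem:linear}. For $k\ge2$ we take zero initial and inflow data. For $k=1$ we take the data $U_0$ and $r_0(0)(1-t/t_2)^+$. Then $\|V_k\|_{\cE(0,T)}\le C\delta e^{-2k^3}$.

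Let $\chi_k$ be equal to $1$ before $t_{k+1}$, equal to $0$ after $t_{k+2}$, and affine in between. Then $G_k=-\chi_k'V_k$ belongs to $L^2(0,T;D(A))$, with norm at most $Ck^2\delta e^{-2k^3}$. For $h_k\in H^1_0(0,T_k)$, let $Y_k$ solve $\cL Y_k=G_k$ on $(0,T_k)$, with $Y_k(0)=0$ and inflow datum $h_k$. We choose $h_k$ so that $Y_k(T_k)=0$.

Let $\Psi(t)=e^{(T_k-t)A^*}\Psi_0$ with $\Psi_0\in D(A^{*2})$, and let $\zeta(t)$ be the value of its first component at $x=0$. Apply \eqref{dual} with $\Phi=A^*\Psi=-\Psi_t$:
\[
(Y_k(T_k),A^*\Psi_0)_H=\int_0^{T_k}(AG_k,\Psi)_H\,dt+\kappa\int_0^{T_k}h_k'\,\zeta\,dt .
\]
On the support of $G_k$ we have $T_k-t\ge T/((k+2)(k+3))$. After reflection in $x$, Proposition \ref{prop:obs} bounds the first integral by
\[
C\delta\, e^{Ck^2-2k^3}\inf_c\|\zeta-c\|_{L^2(0,T_k)} .
\]
So this integral is a bounded linear form on a subspace of the mean-zero functions in $L^2(0,T_k)$. Let $-\kappa h_k'$ be its Riesz representative in the closure of that subspace. This defines $h_k\in H^1_0(0,T_k)$, linearly in $G_k$, and $Y_k(T_k)=0$.

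Extend $Y_k$ by zero and put $U_k=\chi_kV_k+Y_k$. Then $\cL U_k=F\mathbf 1_{(t_k,t_{k+1})}$, $U_k=0$ after $T_k$, and $\|U_k\|_{\cE(0,T)}\le C\delta e^{Ck^2-2k^3}$. Since $\omega(T_k)^{-1}\le Ce^{(k+3)^3}$, the sum $U=\sum_kU_k$ satisfies
\[
\|U\|_{\cE(t,T)}\le\sum_{T_k>t}\|U_k\|_{\cE(0,T)}\le\omega(t)\sum_k\omega(T_k)^{-1}\|U_k\|_{\cE(0,T)}\le C\delta\,\omega(t).
\]
Each $U_k$ is a bounded linear function of $(U_0,F)$, and the series converges uniformly under \eqref{Fw}. This gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dens}}
With $r=\log\rho$ and $w=u-1$, the system becomes
\begin{equation}\label{rw}
r_t+(1+w)r_x+w_x=0,\qquad w_t+w_x+\kappa r_x-w_{xx}=\mathsf N(r,w),
\end{equation}
where
\[
\mathsf N(r,w)=-ww_x+\big(\kappa-p'(e^r)\big)r_x+(e^{-r}-1)w_{xx}.
\]
Let $U_0=(\log\rho_0,u_0-1)$. We now write $\delta$ for its $H^1\times H^1$ norm, which is comparable to the $\delta$ of the statement. Let $\mathcal S$ be the set of $(f,g,\hat w)\in\cF(0,T)\times\cW_0(0,T)$ such that
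\[
\|(f,g)\|_{\cF(t,T)}\le\delta\,\omega(t)^2,\qquad\|\hat w\|_{\cW(t,T)}\le M\delta\,\omega(t)\qquad(0\le t<T).
\]
The constant $M$ is fixed below. The constants $C$ do not depend on $M$, provided that $M\delta$ is small.

\emph{Step 1: correcting the density.} Given $(f,g,\hat w)\in\mathcal S$, put
\[
(\tilde r,\tilde w)=\mathsf R(U_0,(f,g)),\qquad S=f-\tilde w_x+\kappa\tilde r,\qquad D=\partial_t+(1+\hat w)\partial_x .
\]
Then $\tilde r_t+\tilde r_x+\kappa\tilde r=S$ and $\|S\|_{L^2(t,T;H^1)}\le C\delta\omega(t)$. By Lemma \ref{lem:transport}, define $r^\pm$ by
\[
Dr^\pm+\kappa r^\pm=S,\qquad r^+=\tilde r\text{ on }\{t=0\}\cup\{x=0\},\qquad r^-=\tilde r\text{ on }\{t=T\}\cup\{x=L\}.
\]
Let $\eta=(T-L)/3$, and let $\chi$ solve $D\chi=0$ with $\chi(0,\cdot)=1$ and $\chi(t,0)=(1-t/\eta)^+$. If $M\delta$ is small, the characteristics of $D$ cross the interval in time at most $L+\eta$. Hence $\chi=0$ for $t\ge T-\eta$. Put
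\[
r=\chi r^++(1-\chi)r^-,\qquad d=r-\tilde r .
\]
Then $Dr+\kappa r=S$ and $d(0)=0$.

The differences $r^\pm-\tilde r$ have zero data and solve the same transport equation with source $-\hat w\tilde r_x$. Apply \eqref{tr1} to $r^\pm$ and $\chi$, and \eqref{tr0} to $r^\pm-\tilde r$. For $r^-$ we do this on each interval $(t,T)$. The function $r^+$ matters only on $[0,T-\eta]$, where $\omega$ is bounded below. We obtain
\begin{gather}
\|r\|_{\cR(t,T)}+\|d\|_{\cR(t,T)}\le C\delta\,\omega(t),\label{d1}\\
\|d\|_{L^\infty(t,T;L^2)}+\|d(\cdot,0)\|_{L^2(t,T)}+\|d(\cdot,L)\|_{L^2(t,T)}\le CM\delta^2\omega(t)^2 .\label{d0}
\end{gather}

\emph{Step 2: correcting the velocity.} Put $Jd(x)=\int_0^x(d-\av d)\,dx'$ and $w=\tilde w+\kappa Jd$. Then $w$ vanishes at both ends and $(r,w)(0)=U_0$. By \eqref{d1}, $\|w\|_{\cW(t,T)}\le C_1\delta\omega(t)$. We fix $M=C_1$. Since $w_x=\tilde w_x+\kappa(d-\av d)$, we find
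\begin{equation}\label{res}
\begin{aligned}
Dr+w_x&=f-\kappa\av d,\\
w_t+w_x+\kappa r_x-w_{xx}&=g+\kappa Jd_t+\kappa(d-\av d).
\end{aligned}
\end{equation}
The terms in $d_x$ have cancelled in the second line. Moreover,
\[
d_t=-d_x-\kappa d-\hat wr_x,\qquad Jd_x=d-d(t,0)-\frac xL\big(d(t,L)-d(t,0)\big).
\]
By \eqref{d1} and \eqref{d0}, it follows that $\|Jd_t\|_{L^2(t,T;L^2)}\le CM\delta^2\omega(t)^2$.

\emph{Step 3: the fixed point.} Define
\[
\Lambda(f,g,\hat w)=\Big(\kappa\av d,\ \ \mathsf N(r,w)-\kappa Jd_t-\kappa(d-\av d),\ \ w\Big).
\]
Its first two components have $\cF(t,T)$ norm at most $C(1+M)\delta^2\omega(t)^2$. So $\Lambda(\mathcal S)\subset\mathcal S$ for small $\delta$. The set $\mathcal S$ is convex, closed and bounded in a separable Hilbert space. It is therefore compact and metrizable in the weak topology.

Consider a weakly convergent sequence in $\mathcal S$. The functions $\hat w,\tilde r,\tilde w$ converge uniformly, and their derivatives converge weakly in $L^2$. The functions $r^\pm,\chi$ are bounded in $\cR(0,T)$. Their limit points solve the limiting transport problems, whose solutions are unique, so they converge in the same sense. Each term of $\mathsf N$ is the product of a uniformly convergent factor and a weakly convergent one. Hence $\Lambda$ is weakly continuous, and it has a fixed point by the Schauder--Tychonoff theorem.

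At the fixed point, \eqref{res} is \eqref{rw}. The bounds by $C\delta\omega(t)$ give $(r,w)(T)=0$. The control is $h=e^{r(\cdot,0)}$, and \eqref{d1} gives its estimate. \qed

\section{Solving the equations from the inflow boundary}\label{sec:glue}

From now until the end of Section \ref{sec:vel}, $h\equiv1$ and we use the variables $(t,y)$. The inflow boundary is the line $y=-t$, and $z=t+y$ is the mass between the inflow and the particle $y$. Fix $\ell,\tau>0$, put $T=\ell+\tau$, and let
\[
\Omega=\{0<t\le T,\ 0\le t+y\le\ell\},\qquad\Omega_1=\Omega\cap\{t\ge\tau/2\},\qquad\Omega_2=\Omega\cap\{y<-\tau\}.
\]
Then $\Omega_2\subset\Omega_1$, and the closure of $\Omega_2$ contains the whole slice $\Omega\cap\{t=T\}$.

A \emph{solution in $\Omega$} is a solution $(v,u,\sigma)$ of \eqref{Lag} with $v=u=1$ on $y=-t$ and $\min v>0$, such that $(v,u)$ has the regularity of a strong solution in the variables $(t,z)\in(0,T)\times(0,\ell)$. For such a solution, $x=\int_{-t}^yv\,dy'$ satisfies $x_y=v$ and $x_t=u$. Suppose that
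\begin{equation}\label{cover}
u>0\ \text{ in }\overline\Omega,\qquad\int_0^\ell v\,dz\ge L\ \text{ for all }t\in[0,T].
\end{equation}
Then $(1/v,u)$, expressed in $(t,x)$ and restricted to $x<L$, is a strong solution of \eqref{NS}. Its inflow density is $h\equiv1$, and $q$ is the trace of $u$ at $x=L$.

\subsection{The vector field}
Let
\[
\Gamma=t^2\partial_t-(y^-)^2\partial_y,\qquad\text{with flow}\qquad\Phi_\eps(t,y)=\Big(\frac t{1-\eps t},\frac y{1-\eps y^-}\Big).
\]
The flow preserves the inflow line, the label of each particle $y\ge0$, and each point of $\{t=0\}$. For $\eps\le0$ it maps $\Omega$ into itself. Its Jacobian matrix is diagonal, with entries
\[
\alpha_\eps(t)=(1-\eps t)^{-2},\qquad\beta_\eps(y)=(1-\eps y^-)^{-2}.
\]
Both are Lipschitz in $(t,y)$ and holomorphic in $\eps$ for $|\eps|<1/T$.

A function $f$ on $\Omega$ is \emph{$\Gamma$-smooth} if there are continuous functions $\Gamma^nf$ on $\Omega$ such that $\partial_\eps^n(f\circ\Phi_\eps)=(\Gamma^nf)\circ\Phi_\eps$ for all $n\ge0$ and $\eps\le0$.

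It is \emph{$\Gamma$-analytic of radius $\eps_0$} if $f\circ\Phi_\eps$, $-\eps_0\le\eps\le0$, has an extension $f_\eps$ that is continuous on $\{|\eps|\le\eps_0\}\times\Omega$ and holomorphic in $\eps$. Such a function is $\Gamma$-smooth, with $\Gamma^nf=\partial_\eps^nf_\eps|_{\eps=0}$. The functions $t^{-2}$ and $y^-$ are examples.

The aim of this section is to join two solutions that are analytic along $\Gamma$.

\begin{proposition}[Gluing]\label{prop:glue}
Let $0<\eps_0<1/T$ and let $\mathcal C\subset\mathcal O$ be compact. There are $\delta_1,C>0$ with the following property. Let $(v^j,u^j,\sigma^j)$, $j=0,1$, be solutions in $\Omega$ such that $v^j,\sigma^j$ are $\Gamma$-analytic of radius $\eps_0$. Assume that
\[
(v^0_\eps,\sigma^0_\eps)\in\mathcal C,\qquad|v^1_\eps-v^0_\eps|+|\sigma^1_\eps-\sigma^0_\eps|\le\delta\le\delta_1\qquad\text{on }\{|\eps|\le\eps_0\}\times\Omega_1 .
\]
Then there is a solution $(v,u,\sigma)$ in $\Omega$ that equals the first one for $t\le\tau/2$ and the second one for $y\le-\tau$, in particular at $t=T$. Moreover $|v-v^0|+|u-u^0|\le C\delta$, and $u-u^0$ is of class $C^1$.
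\end{proposition}

\subsection{Gevrey norms and integral operators}
For a $\Gamma$-smooth function $f$ and $\mu\ge0$, set
\[
|f|_{n,\mu}=\sup_{\Omega_1}e^{-(n+\mu)z}|\Gamma^nf|,\qquad\|f\|_\mu=\sum_{n\ge0}\frac{|f|_{n,\mu}}{(n!)^{3/2}} .
\]
Leibniz's rule and the inequality $\binom nk\le\binom nk^{3/2}$ give
\begin{equation}\label{alg}
\|fg\|_\mu\le\|f\|_0\|g\|_\mu,\qquad\sup_{\Omega_1}|f|\le\|f\|_0,\qquad\|f\|_\mu\le\|f\|_0\le e^{\mu\ell}\|f\|_\mu .
\end{equation}
If $f$ is $\Gamma$-analytic of radius $\eps_0$, Cauchy's inequalities give
\begin{equation}\label{cauchy}
\|f\|_0\le C(\eps_0)\sup_{|\eps|\le\eps_0}\sup_{\Omega_1}|f_\eps| .
\end{equation}
Let $X$ be the Banach space of real $\Gamma$-smooth functions that vanish for $t\le\tau/2$ and satisfy $\|f\|_0<\infty$. We write $\|\cdot\|'_\mu$ for the seminorm defined with $\Omega_2$ in place of $\Omega_1$. It also satisfies \eqref{alg}, on $\Omega_2$. Define
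\[
\cI f(t,y)=\int_{-t}^yf(t,y')\,dy',\qquad\cJ f(t,y)=\int_{y^-}^tf(t',y)\,dt',\qquad\cK f=\partial_t\cI^2f .
\]

\begin{lemma}\label{lem:ops}
If $f$ is $\Gamma$-smooth, then $\cI f$ is $\Gamma$-smooth and of class $C^1$. The operators $\cJ$ and $\cK$ map $X$ into $X$. There is $C$, independent of $\mu\ge1$, such that
\[
\|\cJ f\|_\mu+\|\cK f\|_\mu\le C\mu^{-1/2}\|f\|_\mu\qquad(f\in X).
\]
The same inequality holds with $\|\cdot\|'_\mu$ for every $\Gamma$-smooth $f$.
\end{lemma}

\begin{proof}
A change of variable gives
\[
(\cI f)\circ\Phi_\eps=\cI(\beta_\eps\,f\circ\Phi_\eps),\qquad(\cJ f)\circ\Phi_\eps=\cJ(\alpha_\eps\,f\circ\Phi_\eps).
\]
For $\cJ$, we use this either when $f\in X$ or on $\{y<0\}$, so the integral stays away from $t=0$. Differentiating in $\eps$ shows that these functions are $\Gamma$-smooth. The function $\cI f$ has continuous derivatives along the transverse $C^1$ fields $\Gamma$ and $\partial_y$. So it is $C^1$, and
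\begin{equation}\label{K}
\cK f=t^{-2}\big(\Gamma\cI^2f+(y^-)^2\cI f\big).
\end{equation}

At $\eps=0$, the $k$-th derivatives of $\alpha_\eps$ and $\beta_\eps$ are at most $(k+1)!\,T^k$. Along both paths of integration, $z$ is non-negative and increases at unit rate. The path of $\cI$ ending in $\Omega_1$ lies in $\Omega_1$. The path of $\cJ$ leaves $\Omega_1$ only where $f\in X$ vanishes. Hence, for $\mathcal T=\cI$ or $\cJ$,
\[
|\mathcal Tf|_{n,\mu}\le\frac1{n+\mu}\sum_{k=0}^n\binom nk(k+1)!\,T^k\,|f|_{n-k,\mu}.
\]
Put $\|f\|_{\mu,j}=\sum_n(n+\mu)^j(n!)^{-3/2}|f|_{n,\mu}$. Since $n+\mu\le(k+1)(n-k+\mu)$, we get
\[
\|\mathcal Tf\|_{\mu,j+1}\le\Big(\sum_{k\ge0}\frac{(k+1)^2T^k}{(k!)^{1/2}}\Big)\|f\|_{\mu,j}\qquad(j=0,1).
\]
In particular $\|\mathcal Tf\|_\mu\le C\mu^{-1}\|f\|_\mu$ and $\|\cI^2f\|_{\mu,2}\le C\|f\|_\mu$.

Next, $|\Gamma g|_{n,\mu}\le e^\ell|g|_{n+1,\mu}$. Therefore
\[
\|\Gamma g\|_\mu\le e^\ell\sum_n\frac{n^{3/2}}{(n!)^{3/2}}|g|_{n,\mu}\le e^\ell\mu^{-1/2}\|g\|_{\mu,2}.
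\]
The bound for $\cK$ now follows from \eqref{K}, \eqref{alg} and \eqref{cauchy}. Both paths of integration ending in $\Omega_2$ lie in $\Omega_2$, so the same proof applies to $\|\cdot\|'_\mu$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:glue}}
\emph{Step 1: the nonlinearity.} Choose $R>0$ such that the closed polydiscs of radius $R$ centered in $\mathcal C$ lie in $\mathcal O$. Put
\[
N(Z,\Sigma)=G(v^0+Z,\sigma^0+\Sigma)-G(v^0,\sigma^0)=\sum_{j+k\ge1}G_{jk}Z^j\Sigma^k .
\]
Here $G_{jk}$ are the Taylor coefficients of $G$ at $(v^0,\sigma^0)$. Cauchy's inequalities, for $G$ and then in $\eps$, give $\|G_{jk}\|_0\le CR^{-j-k}$. By \eqref{alg},
\begin{equation}\label{lip}
\|N(Z,\Sigma)-N(\tilde Z,\tilde\Sigma)\|_\mu\le C\big(\|Z-\tilde Z\|_\mu+\|\Sigma-\tilde\Sigma\|_\mu\big)
\end{equation}
whenever the four functions have $\|\cdot\|_0$ at most $R/2$. The constant does not depend on $\mu$. The same estimate holds with $\|\cdot\|'_\mu$.

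\emph{Step 2: the fixed point.} Let $\chi(t)$ be equal to $0$ for $t\le\tau/2$ and to $1$ for $t\ge\tau$, and of Gevrey order $5/4$ as a function of $-1/t$. On functions of $t$, $\Gamma$ is the derivative with respect to $-1/t$. So $\|\chi\|_0<\infty$. The inflow line is invariant under the flow, so \eqref{cauchy} shows that
\[
\vartheta(t)=\chi(t)\,(\sigma^1-\sigma^0)(t,-t)
\]
belongs to $X$, with $\|\vartheta\|_0\le C\delta$. Consider in $X^2$ the system
\begin{equation}\label{fix}
Z=\cJ N(Z,\Sigma),\qquad\Sigma=\vartheta+\cK N(Z,\Sigma).
\end{equation}
By Lemma \ref{lem:ops} and \eqref{lip}, we can fix $\mu$, independent of $\delta$, such that the right-hand side is $\frac12$-Lipschitz for $\|Z\|_\mu+\|\Sigma\|_\mu$ wherever \eqref{lip} applies. We also require this for the primed seminorms. If $\delta_1$ is small, \eqref{alg} shows that \eqref{lip} applies on the ball of radius $2\|\vartheta\|_\mu$. So \eqref{fix} has a solution in that ball, and $\|Z\|_0+\|\Sigma\|_0\le C\delta$. Put
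\[
v=v^0+Z,\qquad u=u^0+\cI N,\qquad\sigma=\sigma^0+\Sigma .
\]
We have $Z_t=(\cI N)_y=N$ and $\Sigma_y=(\cI N)_t$, and $Z=\cI N=0$ on the inflow line. So \eqref{Lag} and the inflow conditions hold, and $\min v>0$. The three corrections vanish for $t\le\tau/2$, and the stated bound on $v-v^0$ and $u-u^0$ holds.

\emph{Step 3: regularity.} The function $G(v,\sigma)$ is $\Gamma$-smooth, so $u=1+\cI G(v,\sigma)$ is $C^1$ on $\Omega_1$. Hence $\sigma_y=u_t$ is bounded there. For each $y$, the function $v$ solves $v_t=G(v,\sigma)$ from the time $\max\{\tau/2,y^-\}$, which is Lipschitz in $y$. Its starting value is $v_*(y)=v^0(\tau/2,y)$, extended by $1$ for $y\le-\tau/2$, and $v_*\in H^1$. Gronwall's lemma gives
\[
|v(t,y)-v(t,y')|\le C\big(|v_*(y)-v_*(y')|+|y-y'|\big)\qquad\text{on }\Omega_1 .
\]
Thus $v_y$, and then $u_{yy}=\partial_yG(v,\sigma)$, belong to $L^\infty_tL^2_y$ on $\Omega_1$. So $(v,u,\sigma)$ is a solution in $\Omega$.

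\emph{Step 4: the final state.} Let $G^j=G(v^j,\sigma^j)$. Integrating \eqref{Lag} from the inflow line gives
\[
u^j=1+\cI G^j,\qquad\sigma^j=\sigma^j(t,-t)+\cK G^j,\qquad v^j=1+\cJ G^j\ \text{ for }y<0 .
\]
On $\Omega_2$ we have $t>\tau$, so $\chi=1$. Hence $(v^1-v^0,\sigma^1-\sigma^0)$ also solves \eqref{fix} on $\Omega_2$. By \eqref{cauchy}, its components have $\|\cdot\|_0\le C\delta\le R/2$. The contraction estimate for $\|\cdot\|'_\mu$ shows that it equals $(Z,\Sigma)$ on $\Omega_2$. Thus $v=v^1$ and $\sigma=\sigma^1$ on $\Omega_2$, and then $u=u^1$ there. By continuity, this holds for $y\le-\tau$. \qed

\section{Local controllability: control on velocity}\label{sec:vel}

\subsection{Analyticity of the free solution along $\Gamma$}
\begin{lemma}\label{lem:free}
There are $\eps_0,\delta_2,C>0$ with the following property. Let $(v_0-1,u_0-1)\in H^1_0(0,\infty)^2$ have norm $\delta\le\delta_2$. Then \eqref{Lag} has a solution on $\{0<t<T,\ z>0\}$ with initial data $(v_0,u_0)$, whose restriction is a solution in $\Omega$. The functions $v,u,\sigma$ are $\Gamma$-analytic of radius $\eps_0$, and
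\[
|v_\eps-1|+|u_\eps-1|+t^2|\sigma_\eps|\le C\delta\qquad\text{on }\{|\eps|\le\eps_0\}\times\Omega .
\]
\end{lemma}

\begin{proof}
Write $v=1-r$ and $u=1+w$. If $(r,w)$ solves \eqref{Lag} and $\eps\le0$, then $(r,w)\circ\Phi_\eps$ solves, in the variables $(t,z)$,
\begin{equation}\label{epssys}
r_t+r_z=-\frac{\alpha_\eps}{\beta_\eps}w_z,\qquad w_t+w_z=\frac{\alpha_\eps}{\beta_\eps}S_z,\qquad S=\frac{w_z}{\beta_\eps(1-r)}-P(1-r).
\end{equation}
Its initial data are the same, and $r=w=0$ at $z=0$.

We solve \eqref{epssys} for complex $\eps$. With $z$ as the space variable, it reads $\cL(r,w)=F_\eps(r,w)$, where
\[
F_\eps(r,w)=\Big(\big(1-\tfrac{\alpha_\eps}{\beta_\eps}\big)w_z,\ \ \tfrac{\alpha_\eps}{\beta_\eps}S_z-w_{zz}+\kappa r_z\Big).
\]
The maps $\eps\mapsto\alpha_\eps,\beta_\eps^{-1}$ are holomorphic with values in $W^{1,\infty}$. Hence $F$ is holomorphic from a neighborhood of $0$ in $\C\times\cE(0,T)$ to $\cF(0,T)$, where the spaces are complexified and taken on the half-line. We have $F_\eps(0)=0$. Since $P'(1)=-\kappa$, the Lipschitz constant of $F_\eps$ on the ball of radius $R$ is at most $C(|\eps|+R)$.

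Fix $\eps_0$ and $R$ small. By Lemma \ref{lem:linear} and the contraction principle, for small $\delta$ and $|\eps|\le2\eps_0$ there is a unique solution $(r_\eps,w_\eps)$ in that ball. It is holomorphic in $\eps$, real for real $\eps$, and has norm at most $C\delta$. Let $(r,w)$ be the solution for $\eps=0$.

For $-2\eps_0\le\eps\le0$, the map $\Phi_\eps$ is a $C^{1,1}$ change of variables that maps time slices to time slices. So $(r,w)\circ\Phi_\eps$ belongs to $\cE(0,T)$, with norm at most $C\delta\le R$. By uniqueness it equals $(r_\eps,w_\eps)$. Since $\cE(0,T)$ embeds in the bounded continuous functions, the assertions on $v$ and $u$ follow.

For the stress we return to the variables $(t,y)$ and use the potential
\[
\Psi(t,y)=\int_0^t\sigma(s,-s)\,ds+\cI w(t,y).
\]
It satisfies $\Psi_t=\sigma$ and $\Psi_y=w$. Let $S_\eps$ be the function $S$ associated with $(r_\eps,w_\eps)$. It is holomorphic in $\eps$ with values in $L^2_tH^1_z$, and it equals $\sigma\circ\Phi_\eps$ for $\eps\le0$. Hence
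\[
\Psi_\eps=\int_0^t\alpha_\eps(s)S_\eps(s,-s)\,ds+\cI(\beta_\eps w_\eps)
\]
extends $\Psi\circ\Phi_\eps$. So $\Psi$ is $\Gamma$-analytic of radius $2\eps_0$, with $|\Psi_\eps|\le C\delta$. Then $\Gamma\Psi$ is $\Gamma$-analytic of radius $\eps_0$, with extension $\partial_\eps\Psi_\eps$. Since $\Psi$ has weak derivatives in $L^2$, the identity
\[
\sigma=t^{-2}\big(\Gamma\Psi+(y^-)^2w\big)
\]
holds almost everywhere. It gives the assertion on $\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vel}}
Fix $\ell\in(L,T)$ and $\tau=T-\ell$. Express $v_0=1/\rho_0$ and $u_0$ in the mass variable $\int_0^x\rho_0$. Extend $v_0-1$ and $u_0-1$ to $H^1_0(0,\infty)$, with norm at most $C\delta$.

For small $\delta$, Proposition \ref{prop:glue} applies to the solution of Lemma \ref{lem:free} and the constant solution $(1,1,0)$, with $\mathcal C=\{|v-1|\le1/2,\ |\sigma|\le1\}$. It gives a solution in $\Omega$ that starts from $(v_0,u_0)$, equals $(1,1)$ at $t=T$, and satisfies $|v-1|+|u-1|\le C\delta$. Since $\ell>L$, condition \eqref{cover} holds for small $\delta$. Returning to the variables $(t,x)$ proves the theorem. \qed

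\subsection{Proof of Theorem \ref{thm:lin}}
Put $v=1-r$, $u=1+w$, $y=x-t$ and $\sigma=u_y-\kappa r$. Then $\cL(r,w)=0$ is \eqref{Lag} with $G$ replaced by $\sigma-\kappa(v-1)$. Proposition \ref{prop:glue} uses only that $G$ is holomorphic and real on real arguments. The proof of Lemma \ref{lem:free} applies with $S=w_z/\beta_\eps-\kappa r$. We take $\ell=L$ and $\tau=T-L$. By linearity no smallness is needed.

Let $\tilde U_0=A^{-1}U_0$, extended to the half-line in $H^1\times H^2$. We obtain a solution $(r,w)$ of \eqref{lin} that starts from $\tilde U_0$ and vanishes at time $T$. Moreover $w-w^0$ is $C^1$, where $U^0=(r^0,w^0)$ is the free solution on the half-line.

The difference $U^0-\tilde U_0$ has zero data and a constant source in $L^2\times L^2$. So the energy estimate gives $\|U^0(s)-\tilde U_0\|\le Cs$. The same estimate, applied to $U^0(\cdot+s)-U^0$, gives $w^0_t\in L^2(0,T;H^1)$. Therefore $\tilde q=w(\cdot,L)$ belongs to $H^1(0,T)$. It vanishes at $t=0$ and at $t=T$.

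Let $\Phi_T\in D(A^{*2})$. Apply \eqref{dual} to $(r,w)$, with $A^*\Phi=-\Phi_t$ in place of $\Phi$. We get
\[
(U_0,\Phi(0))_H=-\int_0^T\tilde q\,\partial_t\psi_x(t,L)\,dt=\int_0^T\tilde q'\,\psi_x(t,L)\,dt .
\]
By density this holds for all $\Phi_T\in D(A^*)$. By \eqref{dual}, the control $q=\tilde q'$ drives $U_0$ to zero. \qed

\section{Large data and the minimal time}\label{sec:global}

\subsection{Convergence to the uniform flow}
\begin{lemma}\label{lem:global}
Let $(\rho_0,u_0)\in H^1\times H^1$ with $\min\rho_0>0$, $u_0(0)=1$ and $u_0(L)>0$. Let $h$ and $q$ be affine on $[0,1]$ and equal to $1$ on $[1,\infty)$, with $h(0)=\rho_0(0)$ and $q(0)=u_0(L)$. Then the strong solution of \eqref{NS} is global, and $(\rho,u)(t)\to(1,1)$ in $H^1\times H^1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We work on the maximal interval of existence. The constants $C,c>0$ depend on the data but not on time. Put $\bar u=1+(q-1)x/L$, $w=u-\bar u$ and $\iota=\mathbf 1_{\{t\le1\}}$.

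\emph{Step 1: energy.} The function $\Pi(\rho)=\rho\int_1^\rho(p(s)-p(1))s^{-2}ds$ is non-negative, and $\rho+p(\rho)\le C(1+\Pi(\rho))$. For $E=\int_0^L(\frac12\rho w^2+\Pi(\rho))\,dx$ we have
\[
E'+\|w_x\|^2+q\,\Pi(\rho(t,L))=\Pi(h)-\int_0^L\big[(p-p(1))\bar u_x+\rho w(\bar u_t+u\bar u_x)\big]dx\le C(1+E)\iota .
\]
Hence
\begin{equation}\label{energy}
\int_0^L\big(\rho+p(\rho)+\rho u^2\big)dx+\int_0^t\|w_x\|^2dt'\le C .
\end{equation}

\emph{Step 2: bounds on the density.} The mass $\int_0^x\rho$ behind a particle grows at the rate $h\ge c$, and it is bounded by \eqref{energy}. So each particle spends a time at most $C$ in the interval.

Let $B$ be $\int_0^x\rho(u-1)\,dx'$ minus its mean. Integrating the momentum equation in $x$ and using the continuity equation, we get
\[
(\partial_t+u\partial_x)(\log\rho+B)=-p(\rho)+\av{p(\rho)-u_x+\rho u(u-1)} .
\]
By \eqref{energy}, $B$ and the mean on the right are bounded. Follow a particle from $t=0$, or from the time when it enters. Since $p\ge0$, we first get $\rho\le C$. Then $p(\rho)$ is bounded, and we get $\rho\ge c$.

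\emph{Step 3: derivatives.} By \eqref{BD}, \eqref{BDin} and Step 2,
\[
\frac d{dt}\int_0^L\rho m^2dx+c\|m\|^2\le C\big(\|w_x\|^2+w_x(t,0)^2+\iota\big).
\]
Multiply the momentum equation by $-w_{xx}/\rho$. Since $\|\rho_x\|\le C(\|m\|+\|w_x\|+\iota)$ and $\|u\|_{L^\infty}\le C(1+\|w_x\|)$, we get
\[
\frac d{dt}\|w_x\|^2+c\|w_{xx}\|^2\le C\|m\|^2+C\big(\|w_x\|^2+\iota\big)\big(1+\|w_x\|^2\big).
\]
Put $Y=\|w_x\|^2+M\int_0^L\rho m^2dx$ with $M$ large. Use $w_x(t,0)^2\le\eps\|w_{xx}\|^2+C_\eps\|w_x\|^2$ with $\eps$ small. Then
\[
Y'+cY\le C\big(\|w_x\|^2+\iota\big)(1+Y).
\]
The factor $\|w_x\|^2+\iota$ is integrable in time by \eqref{energy}. So $Y$ is bounded, and the solution is global by Lemma \ref{lem:local}. The right-hand side is then integrable on $(0,\infty)$, so $Y\to0$. Since $\rho(t,0)=1$ for $t\ge1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
In Lemma \ref{lem:global}, $q\equiv1$ in case (i) and $h\equiv1$ in case (ii). After a long enough time, Theorem \ref{thm:dens} or Theorem \ref{thm:vel} applies and brings the state to $(1,1)$. This proves (i), and (ii) for $\theta=0$.

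It remains to move between steady states, with $h\equiv1$. Fix $\theta_0\in\R$, and take $\ell=\int_0^{L+1}dx/u_{\theta_0}$ and $\tau=1$. In Lagrangian variables, the steady state \eqref{steady} is $v=u=V_\theta(z)$, $\sigma=\theta+V_\theta(z)-1$, where
\[
V_\theta'=G(V_\theta,\theta+V_\theta-1),\qquad V_\theta(0)=1 .
\]
By the theory of analytic differential equations, $(\theta,z)\mapsto V_\theta(z)$ is holomorphic on a complex neighborhood of $\{\theta_0\}\times[0,\ell]$. The function $z\circ\Phi_\eps$ is holomorphic in $\eps$ and differs from $z$ by $O(|\eps|)$, uniformly on $\Omega$.

Hence any two steady states with parameters $\theta',\theta''$ near $\theta_0$ satisfy the hypotheses of Proposition \ref{prop:glue}, with fixed $\eps_0$ and $\mathcal C$, and with $\delta\le C|\theta'-\theta''|$. The glued solution is uniformly close to $V_{\theta_0}$, so it satisfies \eqref{cover}. Thus $\theta_0$ has a neighborhood in which every steady state can be driven to every other one. Finitely many such neighborhoods cover the segment from $0$ to $\theta$. \qed

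\subsection{Proof of Proposition \ref{prop:time}}
Let $x_1=(L-T)/2$. Choose $\rho_0$ such that $\rho_0-1$ is supported in $(0,x_1)$ and small in $H^1$, with $\rho_0<2$ and $\rho_0'\notin L^\infty$. Suppose that a strong solution reaches $(1,1)$ at time $T$.

The particles that start in $(0,x_1)$ are still in the interval at time $T$. In case (i), their labels satisfy $y<2x_1=L-T$, while $y(t,L)\ge y(T,L)=L-T$. In case (ii), their positions stay below $x_1+T+x_1=L$.

For these particles $m(T,y)=0$. Since $\rho$ and $u$ are bounded, \eqref{BD} shows that $m(0,\cdot)=\rho_0'/\rho_0^2$ is bounded on $(0,x_1)$. This contradicts the choice of $\rho_0$. \qed

\section{Further remarks and conclusion}
Either of the two boundary data $h$ and $q$ controls the nonlinear system exactly, locally above the crossing time and globally in large time. For $h$ this requires a non-critical pair. We end with what the proofs do not cover.
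\begin{itemize}
\item \textbf{Critical pairs.} They do exist; see Appendix \ref{app:crit}. We do not know whether the nonlinear terms restore controllability by the density at such pairs.
\item \textbf{The pressure law.} Theorem \ref{thm:dens} only needs $p\in C^2$ near $1$, with $p'(1)>0$. The proof of Theorem \ref{thm:vel} uses the analyticity of $p$.
\item \textbf{Other questions.} The time in Theorem \ref{thm:global} depends on the data. We have not treated the time $T=L$, or a control acting on the inflow velocity.
\end{itemize}

\appendix
\section{Proofs of the well-posedness results}\label{app:wp}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
Since $a_x\in L^2(I;L^\infty)$, the characteristics are well defined, and they cross both ends transversally. Multiplying the equation by $r$ gives
\[
\frac d{dt}\|r\|^2+ar^2\big|_{x=L}\le ar^2\big|_{x=0}+\big(1+2|c|+\|a_x\|_{L^\infty}\big)\|r\|^2+\|S\|^2 .
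\]
This proves \eqref{tr0} and uniqueness. The function $r_x$ solves an equation of the same form, with $c+a_x$ in place of $c$, source $S_x$, and inflow value $(S-ch-h')/a$. The same computation bounds $r_x$ in $L^\infty(I;L^2)$ and $r_x(\cdot,L)$ in $L^2(I)$. The equation then bounds $r_t$ and $r_t(\cdot,L)$.

These steps are valid for smooth $a$ and smooth compatible data, where the solution is given by characteristics. The general case follows by approximation. For the backward problem, reverse both $t$ and $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Write $F=(f,g)$. Given $w\in\cW_0$, solve $r_t+r_x=f-w_x$ by Lemma \ref{lem:transport}, whose proof also applies on the half-line. Then solve $\hat w_t+\hat w_x-\hat w_{xx}=g-\kappa r_x$ by maximal parabolic regularity. On a time interval $I$ we have $\|r_x\|_{L^2(I;L^2)}\le|I|^{1/2}\|r\|_{\cR(I)}$. So the affine map $w\mapsto\hat w$ is a contraction on intervals of a fixed small length. Finitely many such intervals cover $(0,T)$.
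\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $(\varrho,w)=(\rho_1-\rho_2,u_1-u_2)$ be the difference of two solutions. It has zero initial and boundary data, and
\begin{gather*}
\varrho_t+(u_1\varrho)_x+(\rho_2w)_x=0,\\
\rho_1(w_t+u_1w_x)-w_{xx}=-\varrho\,(u_{2t}+u_2u_{2x})-\rho_1wu_{2x}-\big(p(\rho_1)-p(\rho_2)\big)_x .
\end{gather*}
Multiply by $\varrho$ and $w$, and use $q>0$ and $\|w\|_{L^\infty}\le C\|w_x\|$. For $e=\int_0^L(\varrho^2+\rho_1w^2)\,dx$ we obtain
\[
e'\le C\big(1+\|u_1\|_{H^2}+\|u_2\|_{H^2}+\|u_{2t}\|^2\big)e .
\]
Hence $e=0$.

For existence, let $\bar u=1+(q-1)x/L$, and let $\hat u-\bar u$ lie in the ball of radius $M$ of $\cW_0(0,T_1)$. Solve successively
\[
r_t+\hat ur_x=-\hat u_x,\qquad u_t-e^{-r}u_{xx}=-\hat u\hat u_x-p'(e^r)r_x,
\]
with the data of \eqref{NS} for $(e^r,u)$. Take $T_1$ small in terms of $M$ and the data. Integration along characteristics gives $|r|\le1+\|\log\rho_0\|_{L^\infty}+\|\log h\|_{L^\infty}$. By \eqref{tr1}, the right-hand side of the second equation has $L^2(0,T_1;L^2)$ norm at most $1$.

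Multiplying that equation by $u_{xx}$ bounds $u-\bar u$ in $\cW_0(0,T_1)$ by a constant that depends only on the data. We take this constant as $M$. The map $\hat u\mapsto u$ then preserves the ball. It is weakly continuous, by the compact embeddings of $\cR$ and $\cW$ in the continuous functions and by uniqueness for the two linear problems. The Schauder--Tychonoff theorem gives a fixed point, and $(e^r,u)$ is a strong solution.
\end{proof}

\section{The critical pairs}\label{app:crit}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
We follow the argument of Rosier \cite{Ro}, which is applied in \cite{BCDK} to $\kappa=L=1$. Let $A(r,w)=\lambda(r,w)$ with $(r,w)\ne0$ and $r(L)=0$. Then $\lambda\ne0$. Put $\hat f(\xi)=\int_0^Le^{-\xi x}f\,dx$ and $e(\xi)=w'(L)e^{-\xi L}-w'(0)$. We have
\[
(\lambda+\xi)\hat r+\xi\hat w=0,\qquad\kappa\xi\hat r+(\lambda+\xi-\xi^2)\hat w=e .
\]
Hence $e\not\equiv0$, and $\Delta\hat r=\xi e$, where
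\[
\Delta(\xi)=\xi^3+(\lambda+\kappa-1)\xi^2-2\lambda\xi-\lambda^2 .
\]
Since $\hat r$ is entire and $\Delta(0)\ne0$, the roots of $\Delta$ are zeros of $e$, counted with multiplicity. So they are distinct and differ by multiples of $2\pi i/L$. Write them as $\alpha+i\tau_j$, with $\alpha\in\C$, $\tau_j\in\R$ and $\sum\tau_j=0$. Then
\begin{equation}\label{Kkl}
K:=\frac12\sum_j\tau_j^2=\frac{4\pi^2}{3L^2}(k^2+kl+l^2)\qquad\text{for some integers }k,l\ge1 .
\end{equation}
The relations between roots and coefficients are
\[
\lambda=1-\kappa-3\alpha,\qquad3\alpha^2+K=-2\lambda,\qquad\alpha^3+K\alpha-i\tau_1\tau_2\tau_3=\lambda^2 .
\]
The first two give $3(\alpha-1)^2=2\kappa+1-K$. So $\alpha$ is real, or $\alpha=1+i\beta$ with $\beta$ real.

If $\alpha$ is real, then $K=2\kappa+1-3(\alpha-1)^2\le2\kappa+1$. The real part of the third relation is then a cubic equation for $\alpha$, with leading coefficient $-2$. This leaves at most three values of $K$.

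If $\alpha=1+i\beta$, then $K=2\kappa+1+3\beta^2$. The real part of the third relation gives $9\beta^2=\kappa^2+2\kappa+2$, so $K=(\kappa^2+8\kappa+5)/3$.

For given $\kappa$, the number $K$ thus takes at most four values, and none exceeds $(\kappa^2+8\kappa+5)/3$. Both assertions follow from \eqref{Kkl}.
\end{proof}

For an example, take $\kappa=7/16$ and $\lambda=-9/16$. The roots of $\Delta$ are $3/8$ and $(3\pm i\sqrt{45})/8$. With $L=16\pi/\sqrt{45}$, every solution $U=(r,w)$ of the eigenvalue equations satisfies $U(L)=e^{3L/8}U(0)$. These solutions form a space of dimension three, so a non-zero one vanishes at both ends. This pair is therefore critical.

\end{document}
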